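# Classification of integrable hydrodynamic chains of shift one. Canonical connection, conservative form and reconstruction from two fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular integrable hydrodynamic chains of shift one, with an initial block of arbitrary size $m+1$, are classified locally, without any ansatz for their coefficients. Their germs correspond one-to-one to polynomials $P(p,q)$ of bidegree at most $(m+2,2)$, taken up to a nonzero factor. Every such chain is equivalent to a conservative one, which proves a conjecture of Odesskii and Sokolov. Every solution of the Ferapontov–Marshall system for the first two fluxes extends to an essentially unique infinite integrable chain. A moment representation and commuting flows are constructed in all cases. In the generic case all conservation laws are expressed via hypergeometric integrals.

*Keywords:* hydrodynamic chains, Haantjes tensor, Gibbons–Tsarev system, conservation laws.

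## 1 Introduction

Integrable hydrodynamic chains have been the subject of several classification programmes since 2003 (see [1]–[5]). Their prototype is the Benney chain [6]
$$A^k_t=A^{k+1}_x+kA^{k-1}A^0_x,\qquad k=0,1,2,\dots$$
A triangular change of variables turns it into a system of conservation laws
$$\partial_tH_k=\partial_xF_k(H_0,\dots,H_{k+1}),\qquad k=0,1,2,\dots\tag{1}$$
Pavlov [1] asked for all integrable chains (1) and treated the Egorov case $F_0=H_1$ in [2]. Three later papers come closest to an answer.

Ferapontov and Marshall [3] derived from the vanishing of the Haantjes tensor an involutive system for $F_0,F_1$. They checked up to order five that the further fluxes can be reconstructed, and left the general statement open.

Pavlov and Zykov [4] studied chains linear in the discrete variable,
$$A^k_t=A^{k+1}_x+\sum_{n=0}^{M}\Big[\sigma_{0n}A^k+\sigma_{1n}A^{k+1}+k\big(\pi_{0n}A^{k-1}+\pi_{1n}A^k+\pi_{2n}A^{k+1}\big)\Big]A^n_x,\tag{2}$$
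with coefficients depending on $A^0,\dots,A^M$. For $M=2$ they obtained a hypergeometric family. They identified it with the branch $F_1=\ln H_2+G(H_0,H_1)$ of the Ferapontov–Marshall system.

Odesskii and Sokolov [5] considered triangular chains without assuming (1) or (2). They reduced the associated Gibbons–Tsarev systems to six canonical forms, constructed the generic chain, and described other cases mostly as its limits. They conjectured that every integrable triangular chain is equivalent to a conservative one.

We work with a larger class. All functions below are germs, at a fixed base point, of complex analytic functions of finitely many variables. Fix $m\ge0$ and put $\bar k=\max(k,m)$. A **chain of depth $m$** is a system
$$u^k_t=\sum_{n=0}^{\bar k+1}v^k_n(u^0,\dots,u^{\bar k+1})\,u^n_x,\qquad k=0,1,2,\dots,\tag{3}$$
which is *regular* at the base point. This means that $v^k_{k+1}\neq0$ for $k>m$, and that the vectors $b,Ub,\dots,U^mb$ are independent, where $U=(v^k_n)_{k,n\le m}$ and $b=(v^k_{m+1})_{k\le m}$. Two chains are **equivalent** if they are related by an invertible change $\tilde u^k(u^0,\dots,u^{\bar k})$ that matches the base points. For $m=0$ these are the triangular chains and transformations of [5]. A regular chain (2) has depth $M-1$. Integrability is understood in the sense of hydrodynamic reductions [7], [8], as formalized in [5].

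We prove the following.

1. Every integrable chain (3) is equivalent to a conservative one (Theorem 1). For $m=0$ this is the conjecture of [5].
2. Apart from the linear chain, the equivalence classes of integrable chains of depth $m$ form the projective space $\mathbb P^{3m+8}$ (Theorem 2). All degenerate cases are included.
3. The reconstruction of [3] is unobstructed at all orders (Theorem 3).
4. The ansatz (2) of [4], with $M=m+2$, loses no integrable chain (Theorem 4).

The main tool is a torsion-free connection attached to the chain. Such connections are known for systems with finitely many components [9], [10]. For those systems, the link between integrability and conservative form is due to Tsarev [11] and Sévennec [12], and was extended to non-diagonalizable systems by Arsie and Lorenzoni [10]. In finite dimensions the connection needs an extra normalization. For a chain it is unique, and integrability makes it flat.

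Section 2 introduces the connection and the polynomial $P$. Conservative variables are found in Section 3, and the classification is given in Section 4. Section 5 treats the triangular case. Moments and commuting flows appear in Section 6, and a generating function of conservation laws in Section 7. Section 8 contains examples, one of which shows that the dependence allowed in (3) cannot be relaxed by one more variable.

## 2 Canonical connection

Let $\mathcal F$ be the ring of our germs. Let $E_n$ be the $\mathcal F$-module spanned by $du^0,\dots,du^n$, and let $E=\bigcup E_n$. The matrix $V=(v^k_n)$ acts on vector fields, which may be infinite sums. Dually, it acts on 1-forms by $V\,du^k=\sum v^k_n\,du^n$.

**Lemma 1**: *There is a form $\theta_0$ such that the forms $\theta_k=V^k\theta_0$, $k\le n$, are a basis of $E_n$ for every $n\ge m$. It can be chosen so that $\theta_k$ involves only $u^0,\dots,u^{\max(k,m+1)}$. If $m=0$, one can take $\theta_0=du^0$.*

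**Proof**: Choose the row $e$ with $eU^kb=\delta_{km}$ for $k\le m$. Put $\theta_0=e\,d\mathbf u$, where $\mathbf u=(u^0,\dots,u^m)^T$. Then
$$\theta_k=eU^kd\mathbf u\quad(k\le m),\qquad \theta_{m+1}=eU^{m+1}d\mathbf u+du^{m+1}.$$
The rows $e,eU,\dots,eU^m$ are independent, because the matrix $(eU^{k+n}b)$ is anti-triangular with unit anti-diagonal. The rest follows by induction from $v^k_{k+1}\ne0$. ∎

Thus $E$ is a free $\mathcal F[V]$-module of rank one, and its generator $\theta_0$ is unique up to an invertible factor. We identify the form $\phi(V)\theta_0$ with the polynomial $\phi(p)\in\mathcal F[p]$ (cf. [5]).

Define the vector field $\xi(p)$ by $\theta_k(\xi(p))=p^k$, so that $V\xi(p)=p\,\xi(p)$. Let $D_p$ be the derivative along $\xi(p)$. A covariant tensor $T$ is determined by the polynomial $T(p,q,\dots)=T(\xi(p),\xi(q),\dots)$. In a covariant derivative, the first argument is the direction of differentiation.

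**Lemma 2**: *There is a unique torsion-free connection with $(\nabla_XV)Y=(\nabla_YV)X$. It is given by*
$$\nabla\phi(p,q)=\frac{p\,d\phi(p,q)-d(V\phi)(p,q)}{p-q}.\tag{4}$$
*It preserves $E_n$ for $n\ge m$. A function $H$ is a conserved density if and only if $\nabla dH=0$.*

**Proof**: The two requirements read
$$d\phi(p,q)=\nabla\phi(p,q)-\nabla\phi(q,p),\qquad d(V\phi)(p,q)=q\nabla\phi(p,q)-p\nabla\phi(q,p).$$
Their only solution is (4). The numerator of (4) vanishes at $p=q$, so (4) is a polynomial. Replacing $\phi$ by $a\phi$ gives $a\nabla\phi+(D_pa)\phi(q)$, which is the Leibniz rule.

Let $k\le n$ and $n\ge m$. The 2-form $d(V\,du^k)$ involves only $u^0,\dots,u^{n+1}$, so it has degree at most $n+1$ in $q$. Hence $\nabla du^k$ has degree at most $n$ in $q$.

Finally, $H$ is conserved exactly when $V\,dH$ is closed, that is, when $\nabla dH=0$. ∎

A hydrodynamic reduction $r^i_t=p_i\,r^i_x$ of (3) requires each $\partial u/\partial r^i$ to be proportional to $\xi(p_i)$. This leads to the Gibbons–Tsarev system
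$$\partial_iu=w_i\,\xi(p_i),\qquad\partial_ip_j=f(p_i,p_j)\,w_i,\qquad\partial_iw_j=h(p_i,p_j)\,w_iw_j,\tag{5}$$
where $f,h$ also depend on finitely many $u^k$. The indices $i,j,l$ are always pairwise distinct. Put
$$\Gamma(p,q)=\frac{f(p,q)}{p-q},\qquad \kappa=h-\Gamma,\qquad a_{ij}=\Gamma(p_i,p_j)w_i=\frac{\partial_ip_j}{p_i-p_j}.$$

**Definition** (see [5]): A chain is *integrable* if, for some $f$ and $h$, the compatibility conditions of (5) and the semi-Hamiltonian conditions $\partial_la_{ij}=\partial_ia_{lj}$ hold identically in $u,p_i,w_i$.

We regard the $\partial_i$ as derivations by setting $\partial_ip_i=\partial_iw_i=0$. These two values never enter the formulas below. For a 1-form and a 2-tensor we write $\phi_j=\phi(p_j)w_j$ and $T_{ij}=T(p_i,p_j)w_iw_j$.

For any chain define
$$C_k(p,q)=\theta_k\big((\nabla_{\xi(p)}V)\xi(q)\big)=\nabla\theta_{k+1}-q\nabla\theta_k,\qquad P(p,q)=p\,C_0-C_1.\tag{6}$$
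The polynomials $C_k$ are symmetric. The change $\theta_0\to\mu\theta_0$ gives $P\to P/\mu$. We write $P_1,P_2$ for the derivatives of $P$ in its first and second arguments.

**Lemma 3**: *The Haantjes tensor of $V$ vanishes if and only if $\partial_i\partial_ju=\partial_j\partial_iu$ for some $f,h$. In this case $f=P/(p-q)$ and*
$$\nabla\phi(p,q)=D_p\phi(q)+f(p,q)\phi'(q)+\kappa(p,q)\phi(q)-\Gamma(q,p)\phi(p).\tag{7}$$
*Moreover,*
$$P=\pi_0(p)+\pi_1(p)q+\pi_2(p)q^2,\qquad\deg\pi_n\le m+2,\tag{8}$$
*and $\kappa=\kappa_0+c(p)$, where $c$ is a polynomial and*
$$\kappa_0(p,q)=\frac{P(p,p)}{(q-p)^2}+\frac{P_1(p,p)}{q-p}.$$

**Proof**: In index notation (7) is
$$(\nabla\phi)_{ij}=\partial_i\phi_j-a_{ij}\phi_j-a_{ji}\phi_i.\tag{9}$$
By the Leibniz rule, $\partial_i\partial_ju=\partial_j\partial_iu$ is equivalent to $(d\phi)_{ij}=\partial_i\phi_j-\partial_j\phi_i$ for all $\phi$. Substituting this into (4) gives (9), and alternating (9) gives it back. So we must show that the Haantjes tensor vanishes exactly when $\nabla$ has the form (7).

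Since $\nabla V$ is symmetric, the Nijenhuis tensor is $\mathcal N(X,Y)=(\nabla_{VX}V)Y-(\nabla_XV)VY$. The Haantjes tensor
$$\mathcal H(X,Y)=\mathcal N(VX,VY)-V\mathcal N(VX,Y)-V\mathcal N(X,VY)+V^2\mathcal N(X,Y)$$
therefore has the components
$$\theta_k\big(\mathcal H(\xi(p),\xi(q))\big)=(p-q)\big[C_{k+2}-(p+q)C_{k+1}+pq\,C_k\big].$$
They all vanish if and only if
$$C_k=f(p,q)q^k+f(q,p)p^k,\qquad f=\frac{P}{p-q}.\tag{10}$$
Formula (7) implies (10) by (6). Conversely, assume (10) and put $\kappa=\nabla\theta_0+\Gamma(q,p)$. Then (7) holds for every $\theta_k$ by induction from (6), and hence for every $\phi$.

By Lemma 2, for $n\ge m$ the function
$$q^{-n}\nabla\theta_n=n\,f/q+\kappa-\Gamma(q,p)\,p^nq^{-n}$$
is bounded as $q\to\infty$. Two large values of $n$ give $f=O(q)$ and $\kappa=O(1)$. Then $n=m$ gives $\Gamma(q,p)=O(q^m)$. This proves (8).

The function $\kappa_0$ is the principal part of $\Gamma(q,p)$ at $q=p$. Hence $\kappa-\kappa_0$ is a polynomial. It is bounded in $q$, so it depends on $p$ only. ∎

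## 3 Canonical variables

A chain (3) is *conservative* if it has the form $\partial_tH_k=\partial_xF_k(H_0,\dots,H_{\bar k+1})$.

We need two identities familiar from Darboux's theory of conjugate nets (see [11]). Put
$$\Delta_{lij}=\partial_la_{ij}+a_{ij}a_{lj}-a_{li}a_{ij}-a_{il}a_{lj}.$$
The semi-Hamiltonian condition is $\Delta_{lij}=\Delta_{ilj}$. Differentiating $\partial_ip_j=(p_i-p_j)a_{ij}$ gives the first identity,
$$[\partial_l,\partial_i]p_j=(p_i-p_j)\Delta_{lij}-(p_l-p_j)\Delta_{ilj}.\tag{11}$$

For arbitrary quantities $\phi_j$, let $T_{ij}$ be the right hand side of (9), and put
$$T_{lij}=\partial_lT_{ij}-(a_{li}+a_{lj})T_{ij}-a_{il}T_{lj}-a_{jl}T_{il}.$$
Then $T_{lij}-T_{ilj}$ is the alternation in $l,i$ of
$$\begin{aligned}\partial_lT_{ij}+a_{ij}T_{lj}+a_{ji}T_{li}={}&\partial_l\partial_i\phi_j-(\partial_la_{ij}+a_{ij}a_{lj})\phi_j\\&-(\partial_la_{ji}+a_{ji}a_{li})\phi_i-(a_{ij}a_{jl}+a_{ji}a_{il})\phi_l.\end{aligned}$$
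This gives the second identity,
$$T_{lij}-T_{ilj}=[\partial_l,\partial_i]\phi_j-(\Delta_{lij}-\Delta_{ilj})\phi_j-\Delta_{lji}\phi_i+\Delta_{ijl}\phi_l.\tag{12}$$

**Theorem 1**: *For a chain of any depth the following are equivalent:*

*(i) the chain is integrable;*

*(ii) its Haantjes tensor vanishes and $\nabla$ is flat;*

*(iii) it is equivalent to a conservative chain with zero Haantjes tensor.*

*In this case $\Delta_{lij}=0$, and every conserved density is an affine function of the conservative variables $H_k$.*

**Proof**: Under either (i) or (ii), Lemma 3 shows that the Haantjes tensor vanishes and that (9) holds. By the Leibniz rule $T_{lij}=(\nabla\nabla\phi)_{lij}$, so the left hand side of (12) is the curvature applied to $\phi$.

Assume (i). The left hand side of (11) vanishes and $\Delta_{lij}=\Delta_{ilj}$, so $(p_i-p_l)\Delta_{lij}=0$. The commutator in (12) vanishes by compatibility. Thus $\nabla$ is flat.

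Assume (ii), and apply (12) to polynomials $\phi$ with constant coefficients. The values $\phi(p_i),\phi(p_l),\phi(p_j),\phi'(p_j)$ can be chosen independently. Hence $\Delta=0$ and $[\partial_l,\partial_i]p_j=[\partial_l,\partial_i]w_j=0$. This is (i).

Assume (ii) again. For $n\ge m$, the restriction of $\nabla$ to $E_n$ is a flat connection of finite rank involving finitely many variables. By the Frobenius theorem there is a parallel form in $E_{\bar k}$ equal to $du^k$ at the base point. It is closed, so it equals $dH_k$ for a function $H_k(u^0,\dots,u^{\bar k})$. The change $u\to H$ is an equivalence. The form $V\,dH_k\in E_{\bar k+1}$ is closed by Lemma 2, which gives (iii).

In conservative variables all $dH_k$ are parallel, so $\nabla$ is the standard flat connection. This proves that (iii) implies (ii). Together with Lemma 2, it also proves the last assertion. ∎

## 4 General solution

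Let $\mathcal P_m$ be the $(3m+9)$-dimensional space of polynomials (8) with constant coefficients. Denote by $P_*$ the value of $P$ at the base point.

**Theorem 2**: *Every element of $\mathcal P_m$ is the polynomial $P_*$ of an integrable chain of depth $m$. Two integrable chains of depth $m$ are equivalent if and only if their polynomials $P_*$ differ by a nonzero factor.*

The proof rests on a closed system for $P$ and the conserved densities. For $P\in\mathcal P_m$ define $f,\Gamma,\kappa_0$ as above, and put
$$L_p\phi(q)=f(p,q)\phi'(q)+\kappa_0(p,q)\phi(q)-\Gamma(q,p)\phi(p),$$
$$B=f(p,q)f(y,p)+f(p,y)f(y,q)-f(p,q)f(y,q).$$
The system is
$$D_yH_k=g_k(y),\qquad D_yg_k=-L_yg_k,\tag{13}$$
$$D_yP(p,q)=-L_y[P(\cdot,q)](p)+\pi_2(p)P(y,q)+2B,\tag{14}$$
where $g_k$ is a polynomial of degree at most $\bar k$.

**Lemma 4**: *The function $L_p\phi(q)$ is a polynomial of degree at most $\max(\deg\phi,m)$ in $q$ and at most $\max(\deg\phi,m+2)$ in $p$. The right hand side of (14) is a polynomial in $y$ of degree at most $m+2$ with values in $\mathcal P_m$. If $h=\kappa_0+\Gamma$, then $\Delta=0$ is equivalent to (14).*

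**Proof**: Up to a polynomial,
$$L_p\phi(q)=f(p,q)\phi'(q)+f(q,p)\frac{\phi(q)-\phi(p)}{q-p},$$
and the two simple poles at $p=q$ cancel. In $B$, each of the three diagonals carries a simple pole in exactly two terms, and these cancel as well. The degree bounds follow from the estimates

- $f(p,q)=O(q)$, $\ \kappa_0=O(q^{-1})$, $\ \Gamma(q,p)=O(q^m)$ as $q\to\infty$;
- $f(p,q)=O(p^{m+1})$, $\ \kappa_0=O(p^{m+2})$, $\ \Gamma(q,p)=O(1)$ as $p\to\infty$.

Put $(p_l,p_i,p_j)=(y,p,q)$. With $P,P_1,P_2$ evaluated at $(p,q)$,
$$\begin{aligned}\frac{(p-q)^2\Delta_{lij}}{w_lw_i}={}&D_yP+f(y,p)P_1+f(y,q)P_2-2f(p,q)\big[f(y,p)-f(y,q)\big]\\&+\big[\kappa_0(y,p)+\Gamma(y,q)\big]P-(p-q)^2\Gamma(p,y)\Gamma(y,q).\end{aligned}$$
Writing $p-q=(p-y)+(y-q)$, we get
$$(p-q)^2\Gamma(p,y)\Gamma(y,q)=\Gamma(p,y)P(y,q)+2f(p,y)f(y,q)+P(p,y)\Gamma(y,q).$$
Taylor's formula for $P(p,y)$ at $y=q$ gives
$$P(p,y)\Gamma(y,q)=\Gamma(y,q)P+f(y,q)P_2+\pi_2(p)P(y,q).$$
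After these two substitutions, $\Delta_{lij}=0$ becomes (14). ∎

For $n\ge m+2$, let $Y_n$ be the finite-dimensional space of tuples $(H_0,\dots,H_n;\,g_0,\dots,g_n;\,P)$. By Lemma 4, equations (13) and (14) define a vector field $D_y=\sum_{k=0}^ny^kX_k$ on $Y_n$. Wherever $g_0,\dots,g_n$ are linearly independent, the fields $X_k$ project to a frame on the space of $H_0,\dots,H_n$.

**Lemma 5**: *The distribution spanned by $X_0,\dots,X_n$ is involutive.*

**Proof**: For $i=1,\dots,4$, let $\partial_i$ act as $w_iD_{p_i}$ on functions on $Y_n$. Let it act on $p_j,w_j$ by (5), with $h=\kappa_0+\Gamma$. Put $Z=[\partial_1,\partial_2]$. On functions on $Y_n$, the derivation $Z/(w_1w_2)$ equals $[D_{p_1},D_{p_2}]$ plus a combination of the $X_k$. It therefore suffices to show that $Z$ annihilates $H_k$, $g_k$ and $P$.

By Lemma 4 we have $\Delta=0$, so $Zp_3=Zp_4=0$ by (11).

For $\phi=g_k$, the second equation in (13) says $T_{ij}=0$. Hence $ZH_k=\partial_1\phi_2-\partial_2\phi_1=0$. Also (12) gives $Z(g_k(p_3)w_3)=0$, that is,
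$$(Zg_k)(p_3)=-z\,g_k(p_3),\qquad z=Zw_3/w_3.$$
Since $\partial_1a_{23}=\partial_2a_{13}$,
$$z=\partial_1\big(\kappa_0(p_2,p_3)w_2\big)-\partial_2\big(\kappa_0(p_1,p_3)w_1\big).$$
This function does not depend on the $g_k$, and it tends to zero as $p_3\to\infty$. Evaluating the previous relation at $g_0=1$ shows that $z$ is a polynomial in $p_3$. Thus $z=0$, so $Zw_3=0$ and $Zg_k=0$.

Finally, adjoin a variable $\eta$ with $\partial_i\eta=a_{i4}\eta$ for $i\le3$. Then $Z\eta=0$. The quantities $\phi_j=\eta a_{j4}$, $j\le 3$, satisfy $T_{ij}=\eta\Delta_{ij4}=0$. Now (12) gives $Za_{34}=0$. Since $Z$ annihilates $p_3,p_4,w_3$, this means $ZP=0$. ∎

**Proof of Theorem 2**: *Existence.* Given $P_*$, take the integral manifold in $Y_n$ through the point
$$H_k=0,\qquad g_k(q)=q^k,\qquad P=P_*.\tag{15}$$
It is a graph over $H_0,\dots,H_n$. The projection $Y_{n+1}\to Y_n$ respects $D_y$, so these graphs agree for different $n$. We obtain $P$ and all $g_k$, each as a function of finitely many $H$'s.

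Identify $E$ with $\mathcal F[q]$ by $dH_k\leftrightarrow g_k$, and let $V$ be multiplication by $q$. The derivative along $\xi(p)$ is then $D_p$. The connection $\nabla\phi=D_p\phi+L_p\phi$ annihilates all $dH_k$ by (13), so it is the standard flat connection. It satisfies
$$\nabla(V\phi)-q\nabla\phi=f(p,q)\phi(q)+f(q,p)\phi(p).$$
The right hand side is symmetric. Hence $\nabla$ is the connection of Lemma 2, and $V\,dH_k=dF_k$.

Since $\deg(qg_k)\le\bar k+1$, the flux $F_k$ depends only on $H_0,\dots,H_{\bar k+1}$. At the origin $dF_k=dH_{k+1}$, so the chain is regular. It satisfies (10) with the prescribed $P_*$, and it is integrable by Theorem 1.

*Uniqueness.* Equivalent chains have proportional $P_*$, because (6) depends only on $V$ and $\theta_0$.

For the converse, take an integrable chain. For $n>m$ the line bundle $E_n/E_{n-1}$ is flat. By (7), its connection form in the basis $\theta_n$ is $c-n\pi_2$. Two values of $n$ show that $c$ is closed, say $c=-d\ln\mu$. Replacing $\theta_0$ by $\mu\theta_0$ makes $c=0$. A constant factor in $\mu$ remains free and rescales $P_*$.

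Choose conservative variables with $H_k=0$ and $dH_k=\theta_k$ at the base point. Let $g_k$ be the polynomial of $dH_k$. Then (13) holds by (7), and (14) holds by Theorem 1 and Lemma 4.

By the degree bounds, $P,g_0,\dots,g_n$ depend only on $H_0,\dots,H_n$ when $n\ge m+2$. Their graph is therefore the integral manifold through (15). So $P_*$ determines all $g_k$. It then determines $V$, which is the matrix of multiplication by $q$ in the basis $g_k$. ∎

**Remark**: The theorem classifies chains with a marked base point. Equation (14) describes how $P_*$ changes when that point moves.

## 5 Conservative chains in the triangular case

Let $m=0$. Ferapontov and Marshall [3, Section 3, equations (26), (27)] proved that the fluxes $F_0,F_1$ of a chain (1) with zero Haantjes tensor satisfy a certain system. It expresses all third derivatives of $F_0,F_1$ rationally through the first and second ones. Its denominators are products of $\partial F_0/\partial H_1$ and $\partial F_1/\partial H_2$. We use only these facts about it.

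**Theorem 3**: *Let $F_0,F_1$ solve the Ferapontov–Marshall system, with $\partial F_0/\partial H_1\ne0$ and $\partial F_1/\partial H_2\ne0$. Then there are fluxes $F_2,F_3,\dots$ such that the chain (1) has zero Haantjes tensor and is integrable. This chain is unique up to triangular affine changes of $H_3,H_4,\dots$*

**Proof**: Put the base point at the origin, and normalize the fluxes to vanish there. A triangular linear change of $H_1,H_2$ gives $dF_0=dH_1$ and $dF_1=dH_2$ at the origin. Define
$$C_k=\sum_{a,b}\frac{\partial^2F_k}{\partial H_a\partial H_b}(0)\,p^aq^b\quad(k=0,1),\qquad P_*=p\,C_0-C_1\in\mathcal P_0.\tag{16}$$
Since $C_0,C_1$ are symmetric, $P_*$ determines both of them.

Take the chain constructed from $P_*$ in Theorem 2. In conservative variables $\nabla V$ is the Hessian of the fluxes. Hence the first two fluxes of this chain have the same 2-jets as $F_0,F_1$.

Now undo the linear change. The first two fluxes of the resulting chain solve the Ferapontov–Marshall system. A solution of that system is determined by its 2-jet, so they coincide with the given $F_0,F_1$.

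Any two extensions have the same $P_*$ for $\theta_0=dH_0$. By the proof of Theorem 2, they become identical in the conservative variables $H'_k$ normalized by $dH'_k=\theta_k$ at the origin. Each $H'_k$ is linear in $H_0,\dots,H_k$, and $H_0',H_1',H_2'$ are determined by $F_0,F_1$ alone. This proves uniqueness. ∎

Thus nonlinear integrable triangular chains correspond to curves $P_*=0$ of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. By (16), the coefficient of $p^2q^2$ is nonzero for all chains with $F_1=\ln H_2+G$, the case solved in [4].

## 6 Moments and commuting flows

**Theorem 4**: *Every integrable chain of depth $m$ takes the form (2), with $M=m+2$, after an invertible change $A^k(u^0,\dots,u^{\max(k,m+1)})$. For $m=0$ the change is triangular, $\sigma_{02}=\sigma_{12}=0$, and the other $\sigma$'s depend only on $A^0,A^1$.*

**Proof**: Use conservative variables vanishing at the base point, and take $\theta_0$ from Lemma 1. The vector field $X=\sum H_k\,\partial/\partial H_k$ satisfies $\nabla X=\mathrm{id}$. Put
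$$A^k=\theta_k(X).$$
These functions have the stated dependence. They are coordinates, because $dA^k=\theta_k$ at the base point.

Let $\langle\cdot\rangle$ denote the linear substitution $q^n\mapsto A^n$. Then $dA^k=p^k+\langle\nabla\theta_k(p,q)\rangle$. By (7),
$$p\nabla\theta_k-\nabla\theta_{k+1}=kq^{k-1}P+q^kS,\qquad S=(p-q)\kappa-f=p\nabla\theta_0-\nabla\theta_1.$$
The polynomial $S$ is $O(q)$, so $S=\sigma_0(p)+\sigma_1(p)q$. Therefore
$$V\,dA^k=dA^{k+1}+A^k\sigma_0+A^{k+1}\sigma_1+k\big(A^{k-1}\pi_0+A^k\pi_1+A^{k+1}\pi_2\big).$$

The polynomials $P,S$ have degree at most $m+2$ in $p$. They are computed from $\theta_0,\theta_1,\theta_2$, which involve only $H_0,\dots,H_{m+2}$. So $\pi_n,\sigma_n$ are 1-forms in $A^0,\dots,A^{m+2}$, and the last formula is (2).

For $m=0$ take $\theta_0=dH_0$. Then $A^k$ depends only on $H_0,\dots,H_k$, and $S=-\nabla\theta_1$ involves only $H_0,H_1$. ∎

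Hence $P$, viewed as the 1-form $\pi_0+q\pi_1+q^2\pi_2$, is the force term of the Vlasov type kinetic equation that [4] associates with (2).

**Theorem 5**: *For an integrable chain and any polynomial $W_*(q)$, there is a unique $W\in\mathcal F[q]$ of the same degree, equal to $W_*$ at the base point, such that*
$$D_pW(q)=P(p,q)\,\frac{W(p)-W(q)-(p-q)W'(q)}{(p-q)^2}.\tag{17}$$
*All flows $u_\tau=W(V)u_x$ are conservative in the variables $H_k$ and commute. The chain itself corresponds to $W=q$.*

**Proof**: By (8), the right hand side of (17) has degree at most $\deg W$ in $q$. So (17) is a finite linear Pfaffian system.

For $W_j=W(p_j)$ it is Tsarev's system $\partial_iW_j=a_{ij}(W_i-W_j)$. The computation that gave (11) now gives
$$[\partial_l,\partial_i]W_j=(W_i-W_j)\Delta_{lij}-(W_l-W_j)\Delta_{ilj}=0.$$
Thus (17) is compatible.

If $\nabla\phi=0$, then (9) gives
$$(\nabla(W\phi))_{ij}=(W_i-W_j)(a_{ij}\phi_j-a_{ji}\phi_i).$$
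This is symmetric in $i,j$, so $W(V)\,dH_k$ is closed.

Two conservative flows commute when their matrices commute, since $H_{t\tau}=(F'H_\tau)_x$. Here all the matrices are polynomials in $V$. ∎

## 7 Generating function of conservation laws

Expand $f(p,q)$ at $q=\infty$. The Löwner type equation $D_pq=f(p,q)$ then becomes a triangular system for the coefficients of a formal series
$$q(\lambda)=c_{-1}\lambda+c_0+c_1\lambda^{-1}+\dots$$
For an integrable chain this system is compatible by (11). We take the solution with $q(\lambda)=\lambda$ at the base point. Its inverse plays the role of the Riemann mapping of [4].

Suppose that at the base point $R(q)=P(q,q)$ has $m+4$ simple roots $q_s$, and that the numbers
$$\alpha_s=-P_2(q_s,q_s)/R'(q_s)$$
are not integers. This holds for generic $P_*$, because $R(q)$ and $P_2(q,q)$ are related only through their leading coefficients.

Join the $q_s$ to infinity by disjoint simple paths. For a function of the form $(y-q_s)^{\alpha_s}\times$(meromorphic), the symbol $\int_{q_s}^q$ denotes its unique primitive of the same form.

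**Theorem 6**: *The $\alpha_s$ are constants with sum $-2$. Put $\omega=\prod_s(q-q_s)^{\alpha_s}$. Then*
$$\partial_t\int_{q_s}^{q(\lambda)}\omega(y)\,dy=\partial_x\int_{q_s}^{q(\lambda)}y\,\omega(y)\,dy,\qquad s=1,\dots,m+4.\tag{18}$$
*The coefficients of the densities in (18), expanded in $\lambda^{-1}$, span all conserved densities modulo constants.*

For $m=0$ the function $\omega$ was found in [4]. Pseudopotentials of this type with any number of singular points were constructed in [13]. The theorem shows that they account for all conservation laws of the generic chain of each depth.

**Proof**: On the space of $(u,q)$ consider the 1-form $\beta=\ell\,dq+\beta_q$, where
$$\ell=-\frac{P_2(q,q)}{R(q)}=\sum_s\frac{\alpha_s}{q-q_s},\qquad\beta_q(p)=-\frac{P(p,q)\,\ell+P_2(p,q)}{p-q}\in E_{m+1}.$$
Set $q=p_j$. Then $\beta(\partial_i)=a_{ij}-\partial_q(\partial_iq)$, and so
$$d\beta(\partial_l,\partial_i)=\partial_la_{ij}-\partial_ia_{lj}-\partial_q\big([\partial_l,\partial_i]q\big)=0.$$
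Since $R\not\equiv0$, the residue at $p_l=q$ shows that the terms of $d\beta$ containing $dq$ vanish. The other terms then vanish too.

Thus $\beta$ is closed, and its residues $\alpha_s$ are constant. As $q\to\infty$ we have $\ell\sim-2/q$ and $\beta_q\to0$. The first relation gives $\sum\alpha_s=-2$. The closed form $\beta-d\ln\omega$ has no $dq$ term and vanishes at infinity, so it is zero. Consequently
$$(p-q)D_p\omega=-\partial_q(P\omega),\qquad D_pq_s=f(p,q_s).\tag{19}$$

Let $\psi_s$ and $Q_s$ be the density and flux in (18). By (19) and the Löwner equation,
$$pD_p\psi_s-D_pQ_s=-P\omega+(p-q)f\omega=0.$$
This is (18).

A conserved density is determined, up to a constant, by its differential at the base point. It remains to show that the differentials of the coefficients of the $\psi_s$ span $E$ there.

By (19), $D_p\partial_\lambda\psi_s=\Gamma(p,q(\lambda))\,\partial_\lambda\psi_s$. At the base point this equals $\Gamma(p,\lambda)\omega(\lambda)$. The coefficient of $\lambda^{-n}$ in $\Gamma(p,\lambda)$ has degree exactly $m+2+n$ in $p$. So for $k\ge1$, the coefficient of $\lambda^{-k}$ in $\psi_s$ has a differential of degree exactly $m+1+k$.

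The free terms are the Lauricella hypergeometric integrals $I_s=\int_{q_s}^\infty\omega\,dy$, and $dI_s\in E_{m+1}$. Suppose a tangent vector $Y$ annihilates all $dI_s$. Then the function $\omega^{-1}\int_\infty^qY(\omega)\,dy$ is holomorphic at infinity. It is also holomorphic at each $q_s$, where it equals $-Y(q_s)$. It is therefore single valued and constant, so $Y(q_s)$ does not depend on $s$.

Let $\deg\phi\le m+1$. The residue theorem for $f(p,q)\phi(q)\,dq/R(q)$ and for $\phi\,dq/R$ gives
$$\phi=\sum_s\frac{\phi(q_s)}{R'(q_s)}\,dq_s,\qquad\sum_s\frac{\phi(q_s)}{R'(q_s)}=0.$$
Hence $\phi(Y)=0$, and the $dI_s$ span $E_{m+1}$. ∎

## 8 Examples

Formula (16) gives $P_*=0$ for the linear chain $u^k_t=u^{k+1}_x$, and $P_*=1$ for the Benney chain. In Egorov's case $C_0=0$, so $P$ is symmetric and all $\alpha_s=-1/2$. This agrees with [4].

The next example shows that Theorem 1 fails if the coefficients of the $k$th equation may depend on $u^{k+2}$.

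**Example**: *The chain*
$$u^0_t=-\frac{u^1_x}{u^2},\qquad u^k_t=u^{k+1}_x-(k+1)\frac{u^{k+2}}{u^2}\,u^1_x,\quad k\ge1,$$
*is integrable and has no nonconstant conserved density in $\mathcal F$.*

Indeed, for $\Lambda=\sum_{k\ge0}u^{k+1}s^k$ the chain reads $\Lambda_x=s\Lambda_t-u^0_t\Lambda_s$. This is the Vlasov equation with $x$ and $t$ interchanged. Its reductions, with $p_i=1/s_i$, are given by the original compatible system of Gibbons and Tsarev [7]:
$$\partial_iu^0=w_i,\qquad\partial_is_j=\frac{w_i}{s_i-s_j},\qquad\partial_iw_j=\frac{2w_iw_j}{(s_i-s_j)^2},\qquad\partial_i\Lambda=\frac{w_i\Lambda_s}{s-s_i}.$$
They are semi-Hamiltonian, since $a_{ij}=\partial_i\ln(s_j\sqrt{w_j})$.

The forms $V^kdu^0$ are still a basis of $E$. So (4) and (7) hold, now with
$$f=\frac{pq^3}{p-q},\qquad\kappa=\frac{2p^2q^2-pq^3}{(p-q)^2}.$$
If $\phi$ has leading term $\gamma q^n$, the coefficient of $q^{n+1}$ in $\nabla\phi$ is $-(n+1)p\gamma\neq0$. Hence there are no nonzero parallel forms.

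## 9 Conclusion

Near a regular point, an integrable chain of shift one is determined by a single polynomial of bidegree at most $(m+2,2)$, and every such polynomial occurs. Conservative variables, moments and commuting flows all come from the flat connection (4), with no separate treatment of degenerate cases.

The hypergeometric formulas of Section 7 cover generic $P_*$. For the remaining polynomials the chain is given by the involutive system (13), (14). Chains of higher shift and Hamiltonian structures are not treated here.
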